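# Comparability of class well-orders is equivalent to elementary transfinite recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over Gödel–Bernays set theory, elementary transfinite recursion (ETR) is equivalent to the statement that of any two class well-orders one embeds into the other. ETR is also equivalent to the statement that a Cohen real adds no new class well-order types. It is preserved by every set forcing, but it can be destroyed by a tame class forcing that adds no sets. Finally, GB + ETR has no minimum transitive model. These results answer questions of Gitman and Hamkins, of Hamkins and Woodin, and of Williams.

## 1. Introduction

The principle ETR asserts that first-order recursions along class well-orders have solutions. Precisely, for each class well-order $\Delta$, class $Z$ and first-order formula $\varphi$, there is a class $S\subseteq\Delta\times V$ whose sections satisfy
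$$S_\delta=\{x:\varphi(x,\delta,S{\restriction}\delta,Z)\}.$$
Whether $\varphi$ may mention $\delta$ is immaterial: one can arrange that all sections are nonempty, and then $\delta$ is definable from $S{\restriction}\delta$ and $\Delta$.

Over GBC, the principle ETR is equivalent to the existence of iterated truth predicates [Fu] and to clopen class determinacy [GH]. Its restriction to recursions of length Ord is equivalent to the class forcing theorem [GHHSW]. We settle three basic problems about ETR which, to my knowledge, have remained open.

Following [HW], $\mathrm{GBC}^-$ denotes GBC without the power set axiom, with global choice in the form of a bijection between $V$ and Ord.

### Comparability

What does it take to prove Cantor's comparability theorem for classes? Hamkins and Woodin proved the implications (1)⇒(2)⇒(3)⇒(4) below and asked whether any of them reverses [HW, Question 7]. All of them do.

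**Theorem A.** *The following are equivalent over $\mathrm{GBC}^-$, and hence over GBC.*

1. *ETR.*
2. *Every well-founded class relation has a continuous ranking by a class well-order.*
3. *Of any two class well-orders, one is isomorphic to an initial segment of the other.*
4. *Of any two class well-orders, one embeds into the other.*

Thus even (4) implies the class forcing theorem and Con(ZFC). In every model of ZFC + V = HOD there are two definable class well-orders with no definable embedding in either direction, since the definable classes form a model of GBC without ETR.

The analogues of (3) and (4) in second-order arithmetic are equivalent to $\mathrm{ATR}_0$, by work of H. Friedman (see [Si, §V.6]) and Friedman–Hirst [FH]. Those arguments use the $\Pi^1_1$-completeness of well-foundedness. They do not transfer, because well-foundedness of a class relation is a first-order property. The closest reversal in set theory that I know is due to Frittaion and Genovesi [FG], who derive transfinite recursion from the existence of bisimulations on well-founded trees. A bisimulation compares the branching structure of trees, whereas (4) compares only lengths.

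### Forcing

Gitman and Hamkins asked whether forcing preserves ETR; see [HW, Question 1] and [W1, Question 1.36]. Hamkins and Woodin asked whether GBC, or GBC + ETR, implies that forcing adds no new class well-order types [HW, Question 3].

The best previous results are in [HW]. Pretame forcing preserves ETR and adds no new order types if the ground model satisfies open class determinacy. The same holds if the ground model satisfies ETR and the forcing is countably strategically closed. Both questions were left open even for a single Cohen real.

**Theorem B.** *For a countable model $\mathfrak M$ of $\mathrm{GBC}^-$, the following are equivalent.*

1. *$\mathfrak M\models\mathrm{ETR}$.*
2. *In every set-forcing extension of $\mathfrak M$, every class well-order is isomorphic to one in $\mathfrak M$.*
3. *In some extension of $\mathfrak M$ by a Cohen real, every class well-order is isomorphic to one in $\mathfrak M$.*

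*Moreover, every set forcing preserves ETR.*

For class forcing the answer is the opposite.

**Theorem C.** *If GBC + ETR is consistent, then it has a countable model $\mathfrak M$ with a tame class-forcing extension $\mathfrak M[G]\models\mathrm{GBC}$ such that:*

- *$\mathfrak M[G]$ has the same sets as $\mathfrak M$;*
- *$\mathfrak M[G]$ has a class well-order strictly longer than every class well-order of $\mathfrak M$;*
- *ETR fails in $\mathfrak M[G]$.*

*If Kelley–Morse set theory KM has a transitive model, then $\mathfrak M$ can be taken transitive.*

### Minimum models

A transitive model of a theory is *minimum* if its sets and classes belong to every transitive model of that theory. Shepherdson showed that GB has one, provided it has a transitive model at all. Williams [W2] proved the same for certain fragments of GB + ETR, and proved that no computably axiomatized extension of GB + $\Pi^1_1$-comprehension has one. He singled out GB + ETR as the main case left open.

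**Theorem D.** *No computably axiomatized extension of GB + ETR has a minimum transitive model.*

## 2. Preliminaries

Sections 2–4 use only $\mathrm{GBC}^-$. A class relation is *well-founded* if every nonempty set has a minimal element. Equivalently, every nonempty class has a minimal element; equivalently, there is no descending $\omega$-sequence. Induction along such a relation is available for first-order properties with class parameters. In particular, no class well-order embeds into a proper initial segment of itself, and isomorphisms onto initial segments are unique.

A *ranking* of a relation $\lhd$ by a class well-order $\Delta$ is a map $r$ into $\Delta$ such that $q\lhd p$ implies $r(q)<r(p)$. It is *continuous* if $r(p)$ is always the least element above all $r(q)$ with $q\lhd p$. Every well-founded class relation has a ranking by some class well-order, obtained from the Kleene–Brouwer order on its finite descending sequences [HW, §3]. This does not require ETR.

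A *club* is a closed unbounded class of ordinals. The closure points of a class function on Ord form a club, and any two clubs intersect in a club.

We use the standard theory of forcing over countable, possibly ill-founded, models. Pretame forcing, which includes set forcing, satisfies the forcing theorem, preserves $\mathrm{GBC}^-$, and preserves well-foundedness of ground-model relations. See [HKS], [GHHSW] and [HW].

A *kernel* of a relation $\lhd$ on a class $N$ is a class $K\subseteq N$ such that, for all $p\in N$,
$$p\in K\iff\text{there is no }q\lhd p\text{ with }q\in K.$$
A well-founded relation has at most one kernel, and a well-founded relation on a set has exactly one. Under ETR every well-founded class relation has a kernel, by recursion along a ranking. The converse is a version of the passage from clopen games to recursions in [GH].

**Lemma 2.1.** *Suppose that whenever $\Gamma$ is a well-order with domain Ord, every relation ${\lhd}\subseteq{<_\Gamma}$ on Ord has a kernel. Then ETR holds.*

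*Proof.* Consider a recursion by $\varphi(x,\delta,X,Z)$ along a nonempty $\Delta$. Write $\varphi$ using $\neg,\vee,\exists$, with $X$ occurring only in atomic formulas $v\in X$. Let $a$ range over assignments to the finitely many set variables of $\varphi$. Let $a_{\delta,x}$ assign $x$ and $\delta$ to the free variables and $\emptyset$ to the others.

Take a point $*$ with no predecessors, and points $t(\delta,\psi,a)$ and $f(\delta,\psi,a)$ for $\delta\in\Delta$ and subformulas $\psi$ of $\varphi$. The only predecessor of $t(\delta,\psi,a)$ is $f(\delta,\psi,a)$. The predecessors of $f(\delta,\psi,a)$ are as follows.

| $\psi$ | Predecessors of $f(\delta,\psi,a)$ |
|---|---|
| $\neg\chi$ | $f(\delta,\chi,a)$ |
| $\chi_0\vee\chi_1$ | $t(\delta,\chi_0,a)$ and $t(\delta,\chi_1,a)$ |
| $\exists v\,\chi$ | $t(\delta,\chi,a[v:=y])$ for all $y$ |
| $v\in X$ | $t(\delta',\varphi,a_{\delta',x})$ if $a(v)=(\delta',x)$ with $\delta'<_\Delta\delta$; otherwise none |
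| any other atomic formula | $*$ if $\psi[a]$ is true; otherwise none |

Well-order the points by putting $*$ first and comparing the rest by $\delta$, then by the length of $\psi$, then with $f$ before $t$, and finally by the global well-order. This order includes the predecessor relation. The points are in bijection with Ord, so there is a kernel $K$.

Put $S=\{(\delta,x):t(\delta,\varphi,a_{\delta,x})\in K\}$. We have $t(\delta,\psi,a)\in K$ exactly when some predecessor of $f(\delta,\psi,a)$ is in $K$. By induction on the subformulas of $\varphi$, it follows that $t(\delta,\psi,a)\in K$ exactly when $\psi[a]$ holds with $X=S{\restriction}\delta$. Hence $S$ is a solution. ∎

## 3. Proof of Theorem A

By the implications cited from [HW], it suffices to prove (4)⇒(1). Fix a well-order $\Gamma$ with domain Ord and a relation ${\lhd}\subseteq{<_\Gamma}$. We define class well-orders $A$ and $B$ and prove the following in $\mathrm{GBC}^-$.

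**Proposition 3.1.** *There is no embedding of $A$ into $B$. If $B$ embeds into $A$, then $\lhd$ has a kernel.*

Together with Lemma 2.1, this proves Theorem A.

The idea is that the restriction of $\lhd$ to an ordinal $\alpha$ always has a kernel. We encode facts about this local kernel in the order types of the parts of class well-orders lying below $\alpha$. An embedding of $B$ into $A$ will select a proper class of facts, each valid on a club. These facts either assemble into a kernel or contradict replacement.

The local order types are a class version of canonical functions. Coding truth by long and short orders is inspired by computable structure theory [AK].

All arithmetic below is ordinal arithmetic. Between ordinals, an unadorned $<$ is the usual order.

### 3.1. Local order types

A *normed order* is a class well-order $P$ with a class function $\|\cdot\|:P\to\mathrm{Ord}$ such that each $P_\alpha=\{x\in P:\|x\|<\alpha\}$ is a set. Write $|P|_\alpha$ for the order type of $P_\alpha$.

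If $e:P\to Q$ is an embedding between normed orders, replacement gives a club of $\alpha$ on which
$$e[P_\alpha]\subseteq Q_\alpha,\qquad\text{and hence}\qquad |P|_\alpha\le|Q|_\alpha. \tag{1}$$

Give Ord and $\Gamma$ the identity norm. Give $\omega$ and the finite orders the zero norm. Suborders and sums inherit their norms. The product $P\cdot Q$, consisting of $Q$ copies of $P$, has the maximum norm. Then $|\cdot|_\alpha$ commutes with sums and products.

Let $\mathrm{Ord}^P$ consist of all finite sequences
$$((x_0,\beta_0),\dots,(x_{n-1},\beta_{n-1}))$$
with $x_0>_P\dots>_Px_{n-1}$ and all $\beta_k$ nonzero ordinals. Order these lexicographically, comparing pairs first by $x_k$ and putting a sequence before its proper extensions. The norm of a sequence is the maximum of all its $\|x_k\|$ and $\beta_k$, or $0$ if it is empty. Cantor normal form to base $\alpha\ge2$ gives
$$|\mathrm{Ord}^P|_\alpha=\alpha^{|P|_\alpha}.$$
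Every subset of $\mathrm{Ord}^P$ lies in some $(\mathrm{Ord}^P)_\alpha$, so $\mathrm{Ord}^P$ is a class well-order.

Define
$$\Lambda=\mathrm{Ord}^{\Gamma\cdot\omega},\qquad D=\mathrm{Ord}^{\Lambda},\qquad E=\mathrm{Ord}^{(\mathrm{Ord}^{\Gamma\cdot3})}.$$
When a limit ordinal $\alpha$ is understood, write
$$g=|\Gamma|_\alpha,\qquad \ell=|\Lambda|_\alpha=\alpha^{g\cdot\omega},\qquad d=|D|_\alpha=\alpha^\ell,\qquad \varepsilon=|E|_\alpha=\alpha^{\mu},$$
where $\mu=\alpha^{g\cdot3}$. Note that $g$ is infinite.

**Lemma 3.2.** *For every limit ordinal $\alpha$:*

- *(a) $\alpha\cdot\ell=\ell$ and $2^\ell=d$;*
- *(b) $\ell^{\alpha\cdot g+1}<\varepsilon$;*
- *(c) $\varepsilon\cdot d=d$ and $\varepsilon\cdot2\cdot\alpha^2<d$.*

*Proof.* (a) The first equation holds because $1+g\cdot\omega=g\cdot\omega$. Hence $2^\ell=(2^\alpha)^\ell\ge\alpha^\ell\ge2^\ell$.

(b) Since $g\le\alpha^g$ and $1+g=g$, both $g\cdot\omega$ and $\alpha\cdot g+1$ are at most $\alpha^{g+1}$. So
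$$(g\cdot\omega)\cdot(\alpha\cdot g+1)\le\alpha^{g\cdot2+1}<\mu.$$
Now exponentiate with base $\alpha$.

(c) We have $\mu\cdot\omega\le\alpha^{g\cdot3+1}\le\ell$. So $\mu+\ell=\ell$ and $\mu+3<\ell$. ∎

Fix an injective coding of finite sequences of pairs of ordinals by ordinals, such that each code is at least as large as every ordinal in the sequence. For example, enumerate the sequences by their largest entry first.

Let $C$ be the club of limit ordinals $\alpha$ that are closed under this coding and satisfy $|\Lambda|_\beta<\alpha$ for all $\beta<\alpha$.

### 3.2. Local kernels and tests

Let $K_\alpha$ be the kernel of the restriction of $\lhd$ to $\alpha$. The map $\alpha\mapsto K_\alpha$ is a class function. For $p\in\alpha\setminus K_\alpha$, let $w_\alpha(p)$ be the least ordinal $q\in K_\alpha$ with $q\lhd p$.

Let $\infty$ be an extra symbol, regarded as $<_\Gamma$-above every ordinal. For $\gamma\in\mathrm{Ord}\cup\{\infty\}$, define
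$$\beta\sqsubseteq_\gamma\alpha\iff\beta\le\alpha\text{ and }K_\beta,K_\alpha\text{ agree on }\{p<\beta:p<_\Gamma\gamma\}.$$
This is a partial order on Ord. The set
$$Y^\alpha_\gamma=\{\beta<\alpha:\beta\sqsubseteq_\gamma\alpha\}$$
is a $\sqsubseteq_\gamma$-chain.

Whether $w_\alpha(p)=q$ depends only on which $q'\le q$ with $q'\lhd p$ belong to $K_\alpha$. Therefore
$$\text{if }\beta\sqsubseteq_\gamma\alpha,\ \ p,q<\beta\ \text{ and }\ p\le_\Gamma\gamma,\quad\text{then}\quad w_\beta(p)=q\iff w_\alpha(p)=q. \tag{2}$$

A *test* is a pair $(\gamma,H)$, where $H$ is a class of ordinals closed upward under $\sqsubseteq_\gamma$. A limit ordinal $\alpha$ *passes* the test if $H\cap Y^\alpha_\gamma$ is unbounded in $\alpha$.

For a test $(\gamma,H)$, let $X(\gamma,H)$ be the suborder of $D$ consisting of the sequences $((\lambda_0,\beta_0),\dots,(\lambda_{n-1},\beta_{n-1}))\in D$ such that
$$\beta_k\in H\text{ and }\|\lambda_k\|<\beta_k\text{ for all }k<n,\qquad \beta_0\sqsubseteq_\gamma\dots\sqsubseteq_\gamma\beta_{n-1}.$$

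**Lemma 3.3.** *Let $(\gamma,H)$ be a test, $X=X(\gamma,H)$, and $\alpha\in C$.*

- *(a) If $\alpha$ passes the test, then $|X|_\alpha=d$.*
- *(b) If $\alpha\notin H$, then $|X|_\alpha<\varepsilon$.*

*Proof.* (a) The finite descending sequences from $\Lambda_\alpha$, ordered lexicographically, have order type $2^\ell=d$. Send such a sequence $(\lambda_k)_{k<n}$ to $((\lambda_k,\beta_k))_{k<n}$, where $\beta_k$ is the least member of $H\cap Y^\alpha_\gamma$ above $\|\lambda_0\|,\dots,\|\lambda_k\|$. The image lies in $X_\alpha$. The map preserves order because $\beta_k$ depends only on $\lambda_0,\dots,\lambda_k$. So $|X|_\alpha\ge d$. The reverse inequality holds because $X\subseteq D$.

(b) The set $X_\alpha$ is a well-founded tree under extension. Let $\rho$ be its rank function, so that $\rho(s)$ is the supremum of $\rho(s')+1$ over the immediate extensions $s'$ of $s$. For nonempty $s\in X_\alpha$, write $(\lambda(s),\beta(s))$ for its last entry.

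Call $p$ an *error* of $\beta<\alpha$ if $p<\beta$, $p<_\Gamma\gamma$, and $K_\beta$ and $K_\alpha$ disagree at $p$. Each $\beta\in H\cap\alpha$ has an error, since otherwise $\beta\sqsubseteq_\gamma\alpha$ and so $\alpha\in H$. If $s'$ extends $s$, then every error of $\beta(s)$ is an error of $\beta(s')$.

For $p<\alpha$, let $o(p)<g$ be the position of $p$ in $\Gamma_\alpha$.

*Claim. If $p$ is an error of $\beta(s)$, then $\rho(s)<\alpha\cdot(o(p)+1)$.*

We use induction on $o(p)$. First we find $b<\alpha$ such that every $\beta\in[b,\alpha)$ having the error $p$ also has an error $q\lhd p$.

- If $p\in K_\alpha$, take $b=0$. Since $p\notin K_\beta$, some $q\lhd p$ belongs to $K_\beta$. This $q$ is not in $K_\alpha$.
- If $p\notin K_\alpha$, take $q=w_\alpha(p)$ and $b=q+1$. Since $p\in K_\beta$, we have $q\notin K_\beta$, whereas $q\in K_\alpha$.

Now consider the nodes $s$ for which $p$ is an error of $\beta(s)$. If $\beta(s)\ge b$, the induction hypothesis applied to $q$ gives
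$$\rho(s)<\alpha\cdot o(p). \tag{3}$$
If $\beta(s)<b$, then $\lambda(s)\in\Lambda_b$. Let $\xi(s)$ be the position of $\lambda(s)$ in $\Lambda_b$. We show by induction on $\xi(s)$ that
$$\rho(s)\le\alpha\cdot o(p)+\xi(s).$$
An immediate extension $s'$ still has the error $p$. Either $\beta(s')\ge b$ and (3) applies to $s'$, or $\beta(s')<b$ and $\xi(s')<\xi(s)$. In both cases $\rho(s')<\alpha\cdot o(p)+\xi(s)$, as required. Since $\xi(s)<|\Lambda|_b<\alpha$, the claim follows.

By the claim, the root has rank at most $\alpha\cdot g$. It remains to convert this into a bound on the order type.

The immediate extensions of any node have order type at most $\alpha\cdot\ell=\ell$. By induction on rank, the subtree consisting of $s$ and its extensions has order type at most $\ell^{2\cdot\rho(s)+1}$. Indeed, the subtree at each immediate extension has type at most $\ell^{2\cdot\rho(s)}$, and
$$1+\ell^{2\cdot\rho(s)}\cdot\ell=\ell^{2\cdot\rho(s)+1}.$$
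Since $2\cdot\alpha=\alpha$, we obtain $|X|_\alpha\le\ell^{\alpha\cdot g+1}<\varepsilon$. ∎

### 3.3. A family of tests

We define tests $(\gamma_{i,j},H_{i,j})$ uniformly for $i,j\in\mathrm{Ord}$. For $i=0$, put
$$\gamma_{0,j}=\infty,\qquad H_{0,j}=\{\alpha:j\sqsubseteq_\infty\alpha\}.$$

For $i>0$, an *$i$-chain* is a sequence of pairs of ordinals $((p_0,q_0),\dots,(p_n,q_n))$ with $p_0\le i$ and $p_{k+1}\le q_k$ for all $k<n$. If $j$ codes such a chain, let $\gamma_{i,j}$ be the $\Gamma$-largest of the $p_k$, and put
$$H_{i,j}=\{\alpha:w_\alpha(p_k)\text{ is defined and equals }q_k\text{ for all }k\le n\}.$$
This is a test by (2). If $j$ does not code an $i$-chain, use the test $(\infty,\emptyset)$.

**Lemma 3.4.** *For every $\alpha\in C$ there is $i<\alpha$ such that $\alpha$ passes $(\gamma_{i,j},H_{i,j})$ for unboundedly many $j<\alpha$.*

*Proof.* If $Y^\alpha_\infty$ is unbounded in $\alpha$, take $i=0$. Every $j\in Y^\alpha_\infty$ works.

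Otherwise, let $\gamma$ be the $\Gamma$-least member of $\alpha\cup\{\infty\}$ for which $Y^\alpha_\gamma$ is bounded in $\alpha$. Choose $0<i<\alpha$ with $Y^\alpha_\gamma\subseteq i$. Call an $i$-chain *correct* if $p_k<_\Gamma\gamma$ and $w_\alpha(p_k)=q_k$ for all $k$. Call $q$ *reachable* if it is the last ordinal $q_n$ of a correct chain. Let $\beta\le\alpha$ be the least ordinal strictly above $i$ and all reachable ordinals.

Suppose that $p<\beta$, $p<_\Gamma\gamma$ and $p\notin K_\alpha$. Then $p\le i$, or $p\le q$ for some reachable $q$. In either case $w_\alpha(p)$ is reachable, so $w_\alpha(p)<\beta$.

It follows by induction along $\Gamma$ that $K_\beta$ and $K_\alpha$ agree at every $p<\beta$ with $p<_\Gamma\gamma$. If $p\notin K_\alpha$, then $w_\alpha(p)\in K_\beta$ by the induction hypothesis, so $p\notin K_\beta$. If $p\notin K_\beta$, then $w_\beta(p)\in K_\alpha$ by the induction hypothesis, so $p\notin K_\alpha$.

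Thus $\beta\sqsubseteq_\gamma\alpha$. Since $\beta>i$ and $Y^\alpha_\gamma\subseteq i$, we must have $\beta=\alpha$. So the reachable ordinals are unbounded in $\alpha$, and the codes $j$ of correct chains form an unbounded subset of $\alpha$.

For such a code $j$, we have $\gamma_{i,j}\in\alpha$ and $\gamma_{i,j}<_\Gamma\gamma$. By the choice of $\gamma$, the set $Y^\alpha_{\gamma_{i,j}}$ is unbounded in $\alpha$. By (2), all its sufficiently large members belong to $H_{i,j}$. So $\alpha$ passes the test. ∎

**Lemma 3.5.** *Suppose there are an ordinal $i$ and a proper class $J\subseteq\mathrm{Ord}$ such that $H_{i,j}\cap H_{i,j'}\ne\emptyset$ for all $j,j'\in J$. Then $\lhd$ has a kernel.*

*Proof.* Suppose first that $i>0$. Every $j\in J$ codes an $i$-chain. Let $F$ be the class of all pairs occurring in these chains. If $(p,q),(p,q')\in F$, the hypothesis gives an $\alpha$ with $q=w_\alpha(p)=q'$. So $F$ is a partial function on Ord.

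By replacement, some $\beta>i$ is closed under $F$. By induction along each chain coded in $J$, all its entries are below $\beta$. There is only a set of such chains, contradicting that $J$ is a proper class.

Hence $i=0$. If $j\le j'$ are in $J$, they have a common $\sqsubseteq_\infty$-upper bound, so $K_j=K_{j'}\cap j$. Let $K=\bigcup_{j\in J}K_j$, so that $K\cap j=K_j$ for $j\in J$.

If $q\lhd p$, take $j\in J$ above both. Then $p$ and $q$ are not both in $K_j$, so they are not both in $K$. If $p\notin K$, take $j\in J$ above $p$. Then some $q\lhd p$ belongs to $K_j\subseteq K$. So $K$ is a kernel. ∎

### 3.4. The two orders

Write $X_{i,j}=X(\gamma_{i,j},H_{i,j})$. Let
$$A=\{(i,k,j,h,x): i,j\in\mathrm{Ord},\ k<2,\ h<j,\ x\in X_{i,j}\},$$
ordered lexicographically, with norm $\max(i,j,\|x\|)$. Let
$$B=E\cdot(D\cdot\mathrm{Ord}+1).$$
Both are class well-orders. A *piece* of $A$ is the copy of $X_{i,j}$ obtained by fixing $(i,k,j,h)$. A *block* of $B$ is one of the copies of $E$ in the displayed product.

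*Proof of Proposition 3.1.* For $\alpha\in C$, Lemma 3.2(c) gives $|B|_\alpha=d\cdot\alpha+\varepsilon$, and so
$$d\cdot\alpha<|B|_\alpha<d\cdot\alpha\cdot2. \tag{4}$$
Choose $i<\alpha$ as in Lemma 3.4. For each $k<2$, Lemma 3.3(a) shows that the part of $A_\alpha$ with first coordinates $(i,k)$ has type at least $d\cdot j$ for unboundedly many $j<\alpha$. So it has type at least $d\cdot\alpha$. Therefore
$$|A|_\alpha\ge d\cdot\alpha\cdot2>|B|_\alpha$$
for all $\alpha\in C$. By (1), $A$ does not embed into $B$.

Now suppose that $e:B\to A$ is an embedding. Let $J_i$ be the class of $j$ such that $e$ maps some entire block into a piece of the form $(i,k,j,h)$. The relation $j\in J_i$ is first-order in $e$ and our fixed classes.

If $j\in J_i$, then $E$ embeds into $X_{i,j}$. By (1) and Lemma 3.3(b), $H_{i,j}$ contains a club. In particular, any two of the classes $H_{i,j}$ with $j\in J_i$ intersect. By Lemma 3.5, it suffices to show that some $J_i$ is a proper class.

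Suppose that every $J_i$ is a set. Define class functions
$$b(i)=\sup J_i+1,\qquad c(i)=(b(i)^2+1)\cdot2.$$
Choose $\alpha\in C$ such that $e[B_\alpha]\subseteq A_\alpha$ and $\sum_{i'<i}c(i')<\alpha$ for all $i<\alpha$. Then $B_\alpha$ is the ordered sum of the sets $B_\alpha\cap e^{-1}[P]$, where $P$ ranges over the pieces $(i,k,j,h)$ with $i,j<\alpha$.

Each summand has type at most $d$, since it embeds into $(X_{i,j})_\alpha$. If $j\ge b(i)$, then the convex class $e^{-1}[P]$ contains no block. It therefore meets at most two blocks, and the summand has type at most $\varepsilon\cdot2$.

For fixed $(i,k)$, the summands thus have total type at most
$$d\cdot b(i)^2+\varepsilon\cdot2\cdot\alpha^2\le d\cdot(b(i)^2+1).$$
Summing over $k<2$ and $i<\alpha$ gives
$$|B|_\alpha\le d\cdot\sum_{i<\alpha}c(i)\le d\cdot\alpha.$$
This contradicts (4). Proposition 3.1 and Theorem A follow. ∎

## 4. Set forcing: proof of Theorem B

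**(1)⇒(2), and preservation of ETR.** Let $\mathfrak M\models\mathrm{GBC}^-+\mathrm{ETR}$, and let $G$ be generic for a set forcing $\mathbb P$.

First, recursions along any class well-order $\Delta$ of $\mathfrak M$ have solutions in $\mathfrak M[G]$. This is an observation of Gitman and Hamkins [HW, Main Theorem (2)], whose proof we recall. Given $\varphi$ and a class name $\dot Z$, use ETR in $\mathfrak M$ to define class names
$$\dot S_\delta=\{(\sigma,p):p\Vdash\varphi(\sigma,\check\delta,\dot S{\restriction}\delta,\dot Z)\},$$
where $\dot S{\restriction}\delta$ is the canonical name assembled from the earlier sections. For fixed $\varphi$ this recursion is first-order. By the forcing theorem, the resulting name evaluates to a solution.

Now let $\Gamma=\dot\Gamma^G$ be a class well-order of $\mathfrak M[G]$. In $\mathfrak M$, consider the pairs $(p,\sigma)$ such that $\sigma$ is a set name and $p$ forces that $\dot\Gamma$ is a well-order containing $\sigma$. Put
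$$(p',\sigma')\lhd(p,\sigma)\iff p'=p\text{ and }p\Vdash\sigma'<_{\dot\Gamma}\sigma.$$
This relation is well-founded, since a descending sequence would give a single condition forcing a descending sequence in $\dot\Gamma$. Let $r$ be a ranking of it by a class well-order $\Theta$ of $\mathfrak M$.

In $\mathfrak M[G]$, recursively send each element of $\Theta+1$ to the least element of $\Gamma$ not yet used, as long as one exists. Either $\Gamma$ is isomorphic to the initial segment below some element of $\Theta+1$, or we obtain an embedding $e:\Theta+1\to\Gamma$.

Suppose the latter. Take $p\in G$ forcing that $\dot\Gamma$ is a well-order and that $\dot e$ is such an embedding. By the maximum principle and global choice in $\mathfrak M$, choose set names $\sigma_\delta$ with $p\Vdash\sigma_\delta=\dot e(\check\delta)$. Then $\delta\mapsto r(p,\sigma_\delta)$ embeds $\Theta+1$ into $\Theta$, which is impossible.

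So $\Gamma$ is isomorphic to a ground-model well-order. Every recursion along $\Gamma$ can be transferred to that order, so $\mathfrak M[G]\models\mathrm{ETR}$.

**(2)⇒(3)** is immediate.

**(3)⇒(1).** Let $c\in2^\omega$ be a Cohen real witnessing (3). Let $A_0$ and $A_1$ be class well-orders of $\mathfrak M$. In $\mathfrak M[c]$, form the class well-order
$$\Gamma=\sum_{m<\omega}A_{c(m)}.$$
Some condition $p\in2^n$ forces that a class name $\dot\pi$ is an isomorphism from $\dot\Gamma$ onto a ground-model well-order $\Delta$. Put $P=\sum_{m<n}A_{p(m)}$. For each $k<2$, the condition $p^\frown k$ forces that $P+A_k$ is an initial segment of $\dot\Gamma$.

We claim that $p^\frown k$ decides $\dot\pi(\check x)$ for every $x\in P+A_k$. Otherwise, take the least $x$ for which it does not. The decided values below $x$ form a ground-model class. The condition forces $\dot\pi(\check x)$ to be the least element of $\Delta$ outside that class, and so decides it after all.

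Hence $\mathfrak M$ contains isomorphisms of both $P+A_0$ and $P+A_1$ onto initial segments of $\Delta$. They agree on $P$ by uniqueness. So $A_0$ and $A_1$ are isomorphic to initial segments of the same final segment of $\Delta$, and one of these includes the other. Thus $A_0$ and $A_1$ are comparable in $\mathfrak M$. By Theorem A, $\mathfrak M\models\mathrm{ETR}$. ∎

## 5. Class forcing: proof of Theorem C

We build a model of ETR as the union of $\omega$ stages, each solving the recursions definable at the preceding stage. We then add a club from which one can define a well-order long enough to carry out all the stages in a single recursion.

### 5.1. Towers

Work in GBC and fix a bijection $Z:\mathrm{Ord}\to V$. Abbreviate $(V,\in,Z,\sigma)$ to $(V,\sigma)$. For limit $\alpha>\omega$ and $\sigma\subseteq V_\alpha$, abbreviate $(V_\alpha,\in,Z\cap V_\alpha,\sigma)$ to $(V_\alpha,\sigma)$.

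Suppose that $(V,\sigma)$ has a satisfaction class $T$, which is then unique. For $u=(\varphi,a)$, let $R_u$ be the binary relation defined, according to $T$, by the formula $\varphi$ with parameter $a$. Let $\lhd^\sigma$ be the disjoint union of the well-founded relations among these:
$$(u,y)\lhd^\sigma(u,x)\iff T\text{ declares that }R_u\text{ is well-founded and }y\mathrel{R_u}x.$$
We regard $\lhd^\sigma$ as a relation on $V$. It is well-founded.

Define $\lhd^{\alpha,\sigma}$ on $V_\alpha$ in the same way, using the satisfaction relation of $(V_\alpha,\sigma)$. This relation need not be well-founded, since a descending sequence need not belong to $V_\alpha$. Directly from the definitions,
$$(V_\alpha,\sigma)\preccurlyeq(V_{\alpha'},\sigma')\quad\Longrightarrow\quad{\lhd^{\alpha,\sigma}}={\lhd^{\alpha',\sigma'}}{\restriction}V_\alpha. \tag{5}$$
The same holds with $(V,\sigma')$ as the larger structure, where elementarity is judged by its satisfaction class.

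A *tower of height $\nu\le\omega$* is a class $\tau\subseteq\nu\times V$ whose $m$-th section, for each $m<\nu$, is $(\{0\}\times T_m)\cup(\{1\}\times K_m)$, where

- $T_m$ is the satisfaction class of $(V,\tau{\restriction}m)$;
- $K_m$ is the kernel of $\lhd^{\tau\restriction m}$.

Being a tower of height $\nu$ is a first-order property of $(V,\tau)$ and $\nu$. By induction on $m$, any two towers agree on their common height. ETR proves that towers of each standard finite height exist.

A *tower over $V_\alpha$* is a set $\sigma\subseteq V_\alpha$ such that $(V_\alpha,\sigma)$ satisfies this first-order property. Its $m$-th section then consists of the actual satisfaction relation of $(V_\alpha,\sigma{\restriction}m)$ and a kernel of $\lhd^{\alpha,\sigma\restriction m}$.

Let $S_\nu$ be the class of limit ordinals $\alpha>\omega$ such that $\lhd^{\alpha,\sigma}$ is well-founded for every tower $\sigma$ over $V_\alpha$ of height less than $\nu$. This class is first-order definable from $Z$ and $\nu$ alone.

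**Lemma 5.1 (GBC).** *If there is a tower of height $\nu$, then $S_\nu$ contains a club.*

*Proof.* Let $\tau$ be the tower. By reflection, $\tau\cap V_\alpha$ is a tower of height $\nu$ over $V_\alpha$ for club many limit $\alpha>\omega$. Fix such an $\alpha$, and put $\sigma_m=(\tau{\restriction}m)\cap V_\alpha$.

For $m<\nu$, the satisfaction relation of $(V_\alpha,\sigma_m)$ is $T_m\cap V_\alpha$. Hence $(V_\alpha,\sigma_m)\preccurlyeq(V,\tau{\restriction}m)$. By (5), $\lhd^{\alpha,\sigma_m}$ is well-founded, and so it has only one kernel. By induction on $m<\nu$, it follows that $\sigma_m$ is the only tower of height $m$ over $V_\alpha$. Thus $\alpha\in S_\nu$. ∎

**Lemma 5.2 (GBC).** *Suppose that $S_\nu$ contains a club.*

- *(a) There is a single class well-order $\Delta$ that ranks $\lhd^\sigma$ for every tower $\sigma$ of height $m<\nu$ such that $(V,\sigma)$ has a satisfaction class $T$. The ranking is uniformly first-order definable from $m,\sigma,T$ and fixed class parameters.*
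- *(b) If ETR holds, then there is a tower of height $\nu$.*

*Proof.* (a) Let $C\subseteq S_\nu$ be a club. Consider the tuples $(m,\alpha,\sigma,x)$, where $m<\nu$, $\alpha\in C$, $\sigma$ is a tower of height $m$ over $V_\alpha$, and $x\in V_\alpha$. Put $(m',\alpha',\sigma',x')$ below $(m,\alpha,\sigma,x)$ when
$$m'=m,\qquad (V_\alpha,\sigma)\preccurlyeq(V_{\alpha'},\sigma'),\qquad x'\lhd^{\alpha',\sigma'}x.$$

This relation is well-founded. Suppose that $(m,\alpha_k,\sigma_k,x_k)_{k<\omega}$ is descending, and put $\alpha=\sup_k\alpha_k$ and $\sigma=\bigcup_k\sigma_k$. Then $\alpha\in C$. By the elementary chain theorem, $(V_\alpha,\sigma)$ is an elementary extension of each $(V_{\alpha_k},\sigma_k)$. So $\sigma$ is a tower of height $m$ over $V_\alpha$. By (5), the $x_k$ descend in $\lhd^{\alpha,\sigma}$, contradicting $\alpha\in S_\nu$.

Let $r$ be a ranking of this relation by a class well-order $\Delta$. Given a class tower $\sigma$ of height $m<\nu$ with satisfaction class $T$, call $\alpha\in C$ *suitable* if $(V_\alpha,\sigma\cap V_\alpha)\preccurlyeq(V,\sigma)$. By reflection applied to $T$, the suitable ordinals are unbounded. Define
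$$r^\sigma(x)=\min\nolimits_\Delta\{r(m,\alpha,\sigma\cap V_\alpha,x):\alpha\text{ is suitable and }x\in V_\alpha\}.$$

Suppose $y\lhd^\sigma x$. Take $\alpha$ attaining the minimum for $x$, and a suitable $\alpha'\ge\alpha$ with $y\in V_{\alpha'}$. By (5),
$$r^\sigma(y)\le r(m,\alpha',\sigma\cap V_{\alpha'},y)<r(m,\alpha,\sigma\cap V_\alpha,x)=r^\sigma(x).$$
So $r^\sigma$ is the required ranking.

(b) Perform a recursion along $(\omega+\Delta)\cdot\nu$. At the start of the $m$-th copy of $\omega+\Delta$, the earlier stages determine a class $\sigma=\tau{\restriction}m$.

Use the next $\omega$ stages to construct the satisfaction class $T_m$ of $(V,\sigma)$ by Tarski's recursion. Use the following $\Delta$ stages to construct $K_m$. At stage $\delta$, include those $x$ with $r^\sigma(x)=\delta$ that have no $\lhd^\sigma$-predecessor already included in $K_m$.

By the uniformity in (a), this is a single first-order recursion, so ETR supplies a solution. By induction on $m$, each $\tau{\restriction}m$ is a tower. Hence $\tau$ is a tower of height $\nu$. ∎

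### 5.2. The model and the forcing

Assume that GBC + ETR is consistent. By compactness, there is a countable model $(N,\mathcal Y)\models\mathrm{GBC}$ with a bijection $Z$ and a tower $\tau$ whose height $\nu$ exceeds every standard natural number.

For the transitive version, take instead a countable transitive model of KM and $\nu=\omega$. In KM the unique towers of finite height exist by induction, and their union exists by comprehension.

Let $\mathcal X$ consist of the classes definable with set parameters over $(N,\in,Z,\tau{\restriction}n)$ for some standard $n$. Put $\mathfrak M=(N,\mathcal X)$. Since $\mathcal X\subseteq\mathcal Y$ contains $Z$ and is closed under first-order definability, $\mathfrak M\models\mathrm{GBC}$.

Every well-founded relation in $\mathcal X$ is one of the summands $R_u$ of $\lhd^{\tau\restriction m}$ for some standard $m$. Its kernel is definable from $K_m$, and so belongs to $\mathcal X$. By Lemma 2.1, $\mathfrak M\models\mathrm{ETR}$.

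The class $S_\nu$ belongs to $\mathcal X$. Let $\mathbb P\in\mathcal X$ be the usual forcing to shoot a club through it. Conditions are closed sets of ordinals that have a maximum and are included in $S_\nu$, ordered by end-extension.

By Lemma 5.1, there is a club $C_0\subseteq S_\nu$ in the larger collection $\mathcal Y$. The conditions with maximum in $C_0$ are dense. Every set-length descending sequence of such conditions has a lower bound of the same kind, obtained by taking the union and adding its supremum. So in $(N,\mathcal Y)$, the intersection of any set-indexed family of dense open subclasses of $\mathbb P$ is dense.

This conclusion is a first-order statement about $\mathbb P$ and the class coding the family. It therefore also holds in $\mathfrak M$. Hence, over $\mathfrak M$, the forcing $\mathbb P$ is pretame and adds no sets. In particular it is tame and preserves GBC.

Let $G$ be $\mathfrak M$-generic. The class $S_\nu$ is the same in $\mathfrak M[G]$, where it contains the club $\bigcup G$. Let $\Delta$ be given by Lemma 5.2(a) in $\mathfrak M[G]$.

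If $\Theta$ is a class well-order of $\mathfrak M$, then $\Theta+1$ is a summand of $\lhd^{\tau\restriction m}$ for some standard $m$. So $\Theta+1$ embeds into $\Delta$. Thus $\Delta$ is strictly longer than every ground-model class well-order.

Finally, suppose that $\mathfrak M[G]\models\mathrm{ETR}$. By Lemma 5.2(b), it contains a tower $\tau'$ of height $\nu$. By uniqueness, $\tau'{\restriction}n=\tau{\restriction}n$ for every standard $n$. So every member of $\mathcal X$ is definable from $Z$ and $\tau'$.

Every class of $\mathfrak M[G]$ has the form
$$\{x:\exists p\in G\ (p\Vdash\check x\in\dot X)\},$$
where the displayed forcing relation belongs to $\mathcal X$. Hence every class of $\mathfrak M[G]$ is definable with set parameters over $(N,\in,Z,\tau',G)$. But ETR supplies a satisfaction class for that structure, contradicting Tarski's theorem. So ETR fails in $\mathfrak M[G]$. ∎

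## 6. Minimum models: proof of Theorem D

We use Rosser's trick, comparing class well-orders instead of lengths of proofs.

Let $T$ be a computably axiomatized extension of GB + ETR. It proves statement (3) of Theorem A, since the usual recursion comparing two well-orders uses no choice. We may assume that $T$ has a transitive set model. The *height* of such a model is its set of ordinals.

Add countably many constants of each sort, with set constants $c_0,c_1,\dots$. Fix a computable list $\theta_0,\theta_1,\dots$ of the sentences of the expanded language. For a sentence $\psi$ of the original language, let $T_\psi$ be $T+\psi$ together with the usual Henkin witnessing axioms.

Let $U(\psi)$ be the tree of finite sequences $s$ of ordinals satisfying the following conditions.

1. Every entry $s(2k)$ is $0$ or $1$. Say that $s$ *affirms* $\theta_k$ if this entry is $1$, and affirms $\neg\theta_k$ if it is $0$.
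2. There is no proof of a contradiction, with code less than the length of $s$, from $T_\psi$ and the sentences that $s$ affirms.
3. If $s$ affirms "$c_k,c_l$ are ordinals and $c_k\in c_l$", then $s(2k+1)<s(2l+1)$ whenever both entries exist.

Let $W(\psi)$ be the Kleene–Brouwer order on $U(\psi)$, and let $W_\alpha(\psi)$ be its restriction to $\alpha^{<\omega}$. Every transitive model of GB of height $\alpha$ interprets $W(\psi)$ as $W_\alpha(\psi)$. For infinite $\alpha$,
$$W_\alpha(\psi)\text{ is ill-founded}\iff T+\psi\text{ has a transitive model of height at most }\alpha. \tag{6}$$

To see this, recall that the order is ill-founded exactly when $U(\psi)\cap\alpha^{<\omega}$ has an infinite branch. A branch gives a complete consistent Henkin theory. Condition 3 embeds the ordinals of its term model into $\alpha$. That model is therefore well-founded and collapses to a transitive model of height at most $\alpha$. Conversely, expand such a transitive model to satisfy the Henkin axioms. Its truth values and the values of its ordinal constants give a branch, with $0$ in the remaining entries.

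By the diagonal lemma, there is a sentence $\varphi$ such that GB proves
$$\varphi\iff W(\varphi)\text{ is isomorphic to an initial segment of }W(\neg\varphi).$$
Let $\alpha$ be the least height of a transitive model of $T$. Put $P=W_\alpha(\varphi)$ and $Q=W_\alpha(\neg\varphi)$.

By (6), $W_\beta(\varphi)$ and $W_\beta(\neg\varphi)$ are well-orders for all infinite $\beta<\alpha$. Every transitive model $\mathfrak M\models T$ of height $\alpha$ therefore regards $P$ and $Q$ as class well-orders. So exactly one of the following holds.

- **(I)** $\mathfrak M$ contains an isomorphism of $P$ onto an initial segment of $Q$, and $\mathfrak M\models\varphi$.
- **(II)** $\mathfrak M$ contains an isomorphism of $Q$ onto a proper initial segment of $P$, and $\mathfrak M\models\neg\varphi$.

If a model of type (I) exists, then $P$ is actually ill-founded by (6). Since $P$ embeds into $Q$, so is $Q$. By (6) and the minimality of $\alpha$, a model of type (II) exists. Symmetrically, a model of type (II) yields one of type (I). Hence both types exist.

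A minimum transitive model of $T$ would have height $\alpha$, and so would contain an isomorphism of one of the two kinds. That isomorphism would belong to every transitive model of $T$ of height $\alpha$. All these models would then have the same type, a contradiction. ∎
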